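\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{definition}[theorem]{\sc Definition}
\newtheorem{lemma}[theorem]{\sc Lemma}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title[Partner Exchange in the Encounter-Mating Model]
{Partner Exchange and Fine Balance in the Stochastic Encounter-Mating Model}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
In the stochastic encounter-mating model, $n$ females and $n$ males of $k$
types meet at random and form permanent pairs with type-dependent
probabilities. For Poisson and for Bernoulli firing times, G\"un and Yilmaz
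proved that panmixia is equivalent to a fine balance condition, found the law
of the table of pair types under this condition, and characterized homogamy and
heterogamy for $k=2$. We give a short proof of these results, based on
exchanging the partners of two pairs. Under fine balance, the process uncovers
one uniform matching at independent times. In general, the probability that a
given female and a given male end up together is $1/n$ plus a positive
combination of the defects in the fine balance equations. Both
characterizations can be read off from this identity.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Overview}

In a paper first circulated in 2014 \cite{GY}, G\"un and Yilmaz introduce the
stochastic encounter-mating (SEM) model of pair formation, which contains two
earlier models of Gimelfarb \cite{Gim}. Their main theorem determines when the
types of mates are uncorrelated, solves the model in that case, and gives the
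sign of the correlation when there are two types. They prove it by changing the
parameters until the model falls into one of two special classes, which they
analyze by induction on the population size.

Here we prove the theorem directly, by comparing the two ways of pairing two
females with two males. The argument needs no change of parameters and no
induction on the population size, and it obtains the strict inequalities from
an exact identity.

Sections \ref{model} and \ref{notions} recall the model and the definitions,
Section \ref{previous} discusses earlier work, and Section \ref{summary}
describes the results. The statements and proofs are in Sections \ref{general}
and \ref{markov}. Section \ref{remarks} records two by-products.

\subsection{The SEM model}\label{model}

Fix $k\ge2$. A population has $x_i\ge0$ females of type $i$ and $y_j\ge0$ males
of type $j$, where $1\le i,j\le k$ and $n:=\sum_ix_i=\sum_jy_j\ge1$. Each
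animal carries a simple point process on $(0,\infty)$, whose points are its
\emph{firing times}. These processes are independent, their laws depend only on
sex and type, and almost surely all members of at least one sex fire infinitely
often. Everybody is single at time $0$. Whenever one or more singles fire, a
\emph{round} with two stages takes place.

\emph{Stage I: Encounter.} The singles that fire are called in a fixed order.
Each one that has no partner yet in this round chooses one uniformly among the
singles of the other sex that have none.

\emph{Stage II: Mating.} A pair just formed by a type-$i$ female and a type-$j$
male becomes permanent with probability $p_{ij}\in(0,1]$, independently of
everything else. Otherwise it is dissolved, and its members stay single.

Let $\cL(t)$ be the set of permanent pairs at time $t$, and let $Q_{ij}(t)$ be
the number of those of type $ij$. Each round produces a permanent pair with
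probability at least $\min p_{ij}$, so the last singles mate at an almost
surely finite time $T$. The table $Q(T)$ is the \emph{mating pattern}. Three
cases are considered.
\begin{itemize}
\item[(Def)] All $p_{ij}$ equal $1$. The first firing time of a type-$i$ female
has distribution function $F_i$, and that of a type-$j$ male has distribution
function $G_j$.
\item[(Poi)] Type-$i$ females and type-$j$ males fire according to Poisson
processes of rates $\alpha_i$ and $\beta_j$. We put
$\pi_{ij}:=p_{ij}(\alpha_i+\beta_j)$.
\item[(Ber)] They fire independently at each positive integer time, with
probabilities $\alpha_i$ and $\beta_j$. We put
$\pi_{ij}:=p_{ij}(\alpha_i+\beta_j-\alpha_i\beta_j)$, and all times are taken
to be integers.
\end{itemize}
In the last two cases it is assumed that $\alpha_i+\beta_j>0$ for all $i,j$, so
that $\pi_{ij}>0$.

\subsection{Panmixia, homogamy and heterogamy}\label{notions}

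A \emph{species} is a choice of the firing time laws and of $(p_{ij})$. For a
population from it, write $u^*_{ij}:=\EE[Q_{ij}(T)]$.

\begin{definition}
A population is panmictic if $u^*_{ij}=x_iy_j/n$ for all $i,j$, and a species
is panmictic if all its populations are. For $k=2$, a species is homogamous if
$u^*_{11}>x_1y_1/n$ whenever $x_1x_2y_1y_2\ne0$, and heterogamous if
$u^*_{11}<x_1y_1/n$ whenever $x_1x_2y_1y_2\ne0$.
\end{definition}

These properties are governed by the \emph{defects}
\[
\Delta_{ij,i'j'}:=
\begin{cases}
\pi_{ij}+\pi_{i'j'}-\pi_{ij'}-\pi_{i'j}&\text{under (Poi),}\\
(1-\pi_{ij'})(1-\pi_{i'j})-(1-\pi_{ij})(1-\pi_{i'j'})&\text{under (Ber).}
\end{cases}
\]
A defect changes sign when $i$ and $i'$, or $j$ and $j'$, are interchanged. In
particular, it vanishes if $i=i'$ or $j=j'$.

\begin{definition}
The fine balance condition holds if all the defects are zero.
\end{definition}

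\subsection{Previous results and related literature}\label{previous}

Gimelfarb \cite{Gim} proposed sufficient conditions for panmixia in two models
which correspond to (Poi) and (Ber) with $\alpha_i=0$ and $\beta_j=1$. G\"un
and Yilmaz \cite{GY} proved them in the stronger form stated below. (We use the
numbering in the revision of July 31, 2016.) They first solve (Def). They then
show that, under fine balance, other firing parameters give the same
$(\pi_{ij})$ with all $p_{ij}=1$. They also mention that the sufficiency of
Poisson fine balance for panmixia can be checked by induction. Necessity comes
from separate computations with $n=2$.

The longest argument in \cite{GY} is the one for $k=2$. A second change of
parameters reduces the problem to their Theorem 2.10, an inequality for models
in which only pairs of equal types can be dissolved. That theorem rests on a
monotonicity lemma and two strong inductions involving a supremum over all
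families of firing times. The sequel \cite{GYfluid} uses replicator equations
to study the infinite population limit of (Poi), and characterizes homogamy and
heterogamy there when $k=2$, $\pi_{12}=\pi_{21}$ and $x_1=y_1$.

Several ingredients of our proof are borrowed. The representation of a round by
a uniform matching and the thinning argument in Section \ref{general} are from
\cite[Sections 2.2 and 2.3]{GY}; we only shorten their justification. The sum
of our functions $h_{ab}$ over the pairs of type $11$ is the quantity estimated
in \cite[Lemma 2.8 and Theorem 2.10]{GY}. Exposing a random matching step by
step is the principle of deferred decisions, see \cite{KMP}. Exchanging
partners is the switching operation of random graph theory, see \cite{Wor}.
Proving the Markov property through the conditional law of a hidden state is in
the spirit of Rogers and Pitman \cite{RP}. The new steps are the direct proof
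of Theorem \ref{balance} and the exact drift formula in Lemma \ref{drift}. No
result from the cited works is assumed.

\subsection{Summary of the results}\label{summary}

\subsubsection{General firing times}

Under (Def), the process amounts to drawing one uniform matching and uncovering
its pairs at independent times. This gives the law of $Q(t)$ and of $Q(T)$
(Theorem \ref{definite}), and hence Theorems 2.3 and 2.6 of \cite{GY} with
their corollaries.

\subsubsection{Poisson and Bernoulli firing times}

Fine balance says that the chance of two pairs both staying hidden is unchanged
when they exchange partners. It follows that the same description of the
process applies (Theorem \ref{balance}), which proves Theorems 3.6 and 4.6 of
\cite{GY}. For arbitrary parameters, Theorem \ref{exchange} expresses the
departure from panmixia as a positive combination of the defects. Reading off
the signs gives Theorem \ref{characterization}, which consists of Corollaries
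3.7 and 4.7 and Theorems 3.9 and 4.9 of \cite{GY}.

\section{General firing times}\label{general}

\subsection{Notation and a representation of the model}

The letters $a,a'$ denote females, $b,b'$ denote males, and $e=ab$ denotes a
pair. In a subscript of $p$, $\pi$, $\lambda$ or $\Delta$, an animal stands for
its type. A \emph{matching} of a set of animals is a partition of it into
female-male pairs. Let $\cE'$ be the set of $k\times k$ nonnegative integer
matrices $M=(m_{ij})$ with row sums $x_i$ and column sums $y_j$, and let $\cE$
be the set of those whose row and column sums are at most these numbers.

\begin{lemma}\label{representation}
The encounter stage can be generated by drawing a uniform matching $\sigma$ of
the singles, independently of the past and of the firing times, and keeping the
pairs in which at least one member fires. Under (Def), one matching $\sigma$,
drawn at time $0$, can serve for all rounds.
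\end{lemma}

\begin{proof}
Fix the firing times and keep $\sigma$ hidden. Whenever an animal has to
choose, reveal its partner in $\sigma$ and let that be its choice. The pairs
revealed so far determine who chooses next, and given these pairs, the rest of
$\sigma$ is a uniform matching of the remaining animals. So each choice is
uniform among the remaining animals of the other sex. Within a round, these are
exactly the animals available in Stage I. Under (Def) this stays true from one
round to the next, because no pair is ever dissolved.
\end{proof}

\subsection{Definite mating upon encounter}

All the explicit distributions come from the following computation.

\begin{lemma}\label{formulas}
Let $\sigma$ be a uniform matching of the population. Given $\sigma$, let
$(\theta_e)_{e\in\sigma}$ be independent finite times whose distribution
functions $\lambda_e$ depend only on the type of $e$. Suppose that $\cL(\cdot)$
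has the same law as the process
\begin{equation}\label{clock}
\cK(t):=\{e\in\sigma:\theta_e\le t\}.
\end{equation}
Then $\cL(T)$ is uniform, and for $t\ge0$, $M\in\cE$ and $M'\in\cE'$,
\begin{align}
\PP(Q(T)=M')&=\frac{\prod_ix_i!\,\prod_jy_j!}{n!\,\prod_{i,j}m'_{ij}!},
\label{terminal}\\
\PP(Q(t)=M)&=\frac{\prod_ix_i!\,\prod_jy_j!}{n!\,\prod_{i,j}m_{ij}!}
\sum_{\substack{M'\in\cE'\\M'\ge M}}\prod_{i,j}
\frac{\lambda_{ij}(t)^{m_{ij}}(1-\lambda_{ij}(t))^{m'_{ij}-m_{ij}}}
{(m'_{ij}-m_{ij})!},\label{transient}\\
u^*_{ij}&=\frac{x_iy_j}{n},\qquad
\EE[Q_{ij}(t)]=\frac{x_iy_j}{n}\,\lambda_{ij}(t).\label{means}
\end{align}
Here $M'\ge M$ is meant entrywise, and $0^0=1$.
\end{lemma}

\begin{proof}
The final value of $\cK$ is $\sigma$. To build a matching with table $M'$,
assign to each animal the type of its partner, and then choose a bijection
within each cell. This can be done in
\[
\frac{\prod_ix_i!}{\prod_{i,j}m'_{ij}!}\cdot
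\frac{\prod_jy_j!}{\prod_{i,j}m'_{ij}!}\cdot\prod_{i,j}m'_{ij}!
\]
ways, which gives \eqref{terminal}. Given such a matching, the entries of the
table of $\cK(t)$ are independent binomials with parameters $m'_{ij}$ and
$\lambda_{ij}(t)$. Summing over $M'$ gives \eqref{transient}. Finally,
\eqref{means} holds because each of the $x_iy_j$ possible pairs of type $ij$
lies in $\sigma$ with probability $1/n$.
\end{proof}

\begin{theorem}\label{definite}
Under (Def), $\cL(T)$ is uniform for every fixed family of firing times, and is
therefore independent of them. Formulas \eqref{terminal}--\eqref{means} hold
with $\lambda_{ij}(t)=1-(1-F_i(t))(1-G_j(t))$.
\end{theorem}

\begin{proof}
By Lemma \ref{representation}, $\cL(t)$ is given by \eqref{clock}, where
$\sigma$ is drawn independently of the firing times and $\theta_e$ is the first
time a member of $e$ fires. These times have the stated distribution functions,
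and they are independent for disjoint pairs. Apply Lemma \ref{formulas}.
\end{proof}

\section{Poisson and Bernoulli firing times}\label{markov}

\subsection{The transitions}

Throughout this section we assume (Poi) or (Ber). The firing processes have no
memory, so $\cL(\cdot)$ is a Markov chain on a finite set. From a state $L$
with $s:=n-|L|\ge1$ singles of each sex, it moves as follows.
\begin{itemize}
\item[(P)] Under (Poi), each pair $e$ of singles is added at rate $\pi_e/s$.
\item[(B)] Under (Ber), a uniform matching of the singles is drawn, and each of
its pairs $e$ is added independently with probability $\pi_e$.
\end{itemize}
For (P), note that $a$ chooses $b$ at rate $\alpha_i/s$ and $b$ chooses $a$ at
rate $\beta_j/s$, where $ij$ is the type of $ab$. For (B), use Lemma
\ref{representation}: a pair of type $ij$ contains a firing animal with
probability $\alpha_i+\beta_j-\alpha_i\beta_j$, independently for disjoint
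pairs. In both cases Stage II contributes the factor $p_{ij}$.

\subsection{Fine balance and the law of the process}

\begin{theorem}\label{balance}
If fine balance holds, then $\cL(T)$ is uniform and
\eqref{terminal}--\eqref{means} hold, with $\lambda_{ij}(t)=1-e^{-\pi_{ij}t}$
under (Poi) and $\lambda_{ij}(t)=1-(1-\pi_{ij})^t$ under (Ber).
\end{theorem}

\begin{proof}
Give the $n^2$ possible pairs independent times $\theta_e$ with these
distribution functions, draw an independent uniform matching $\sigma$, and
define $\cK$ by \eqref{clock}. By Lemma \ref{formulas}, it is enough to show
that $\cK$ is a Markov chain with the transitions (P) or (B).

Put $S_e:=1-\lambda_e$, so that $S_e(t+v)=S_e(t)S_e(v)$. The history of $\cK$
up to time $t$ consists of $L=\cK(t)$ and $(\theta_e)_{e\in L}$. For a matching
$C$ of the animals left single by $L$, a Borel set $A\subset[0,t]^L$ and times
$v_e\ge0$,
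\begin{multline*}
\PP\bigl(\sigma=L\cup C,\ (\theta_e)_{e\in L}\in A,\
\theta_e>t+v_e\text{ for all }e\in C\bigr)\\
=\frac1{n!}\,\PP\bigl((\theta_e)_{e\in L}\in A\bigr)
\prod_{e\in C}S_e(t)\prod_{e\in C}S_e(v_e).
\end{multline*}
Fine balance gives $S_{ab}S_{a'b'}=S_{ab'}S_{a'b}$, so $\prod_{e\in C}S_e(t)$
is unchanged when two pairs of $C$ exchange partners. Since transpositions
generate the symmetric group, this product does not depend on $C$. Hence, given
the history, $\sigma\setminus L$ is a uniform matching of the singles, and the
residual times $\theta_e-t$ of its pairs are independent with their original
laws. In other words, the construction starts afresh on the singles, and $\cK$
is a homogeneous Markov chain. A given pair of singles belongs to
$\sigma\setminus L$ with probability $1/s$, so exponential times give (P).
Geometric times give (B), because $\lambda_e(1)=\pi_e$.
\end{proof}

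\subsection{The exchange identity}

We now drop the fine balance assumption. For a female $a$, a male $b$ and a
state $L$, let
\[
h_{ab}(L):=
\begin{cases}
1&\text{if }ab\in L,\\
1/(n-|L|)&\text{if $a$ and $b$ are both single,}\\
0&\text{otherwise.}
\end{cases}
\]
This is the probability that $a$ and $b$ are together once $L$ is completed by
a uniform matching of the singles. Let $\cG$ be the generator of the chain;
under (Ber) this means the transition operator minus the identity. A
\emph{quartet} is a set of two females and two males.

\begin{lemma}\label{drift}
There are weights $w(L,W)\ge0$, positive exactly when all members of the
quartet $W$ are single in the state $L$, such that for all $a$, $b$ and $L$,
\[
\cG h_{ab}(L)=\sum_{a'\ne a,\ b'\ne b}
w\bigl(L,\{a,b,a',b'\}\bigr)\,\Delta_{ab,a'b'}.
\]
\end{lemma}

\begin{proof}
If $a$ or $b$ has mated, or if they are the only singles, then $h_{ab}$ can no
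longer change and both sides are zero. So let $a$ and $b$ be single and
$s=n-|L|\ge2$. Below, $a'$ and $b'$ each range over the $s-1$ other singles of
their sex.

Under (Poi), adding $ab$, $ab'$, $a'b$ or $a'b'$ takes $h_{ab}$ from $1/s$ to
$1$, $0$, $0$ or $1/(s-1)$, respectively. By (P),
\begin{align*}
\cG h_{ab}(L)&=\frac1s\Bigl[\frac{s-1}{s}\,\pi_{ab}
-\frac1s\sum_{b'}\pi_{ab'}-\frac1s\sum_{a'}\pi_{a'b}
+\frac1{s(s-1)}\sum_{a',b'}\pi_{a'b'}\Bigr]\\
&=\frac1{s^2(s-1)}\sum_{a',b'}\Delta_{ab,a'b'}.
\end{align*}

Under (Ber), let $\sigma$ be the matching drawn in (B), let $R$ be the set of
its pairs that are not added, and let $L'$ be the new state. With $0/0:=0$,
\begin{equation}\label{pathwise}
h_{ab}(L')-\one_{\{ab\in\sigma\}}
=\sum_{a',b'}\frac{\one_{\{ab',\,a'b\in R\}}-\one_{\{ab,\,a'b'\in R\}}}{|R|}.
\end{equation}
Indeed, both sides equal $0$ if $a$ or $b$ mates, $1/|R|-1$ if $ab\in R$, and
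$1/|R|$ if $a$ and $b$ lie in different pairs of $R$.

Take expectations in \eqref{pathwise}. The left side gives $\cG h_{ab}(L)$,
because $\PP(ab\in\sigma)=1/s=h_{ab}(L)$. On the right, put $q_e:=1-\pi_e$ and
$W:=\{a,b,a',b'\}$. Each of the two matchings of $W$ is contained in $\sigma$
with probability $1/(s(s-1))$. Given either event, the singles outside $W$
perform a step (B) among themselves, independently of what happens in $W$. If
$\rho$ is the number of pairs not added in such a step, we obtain
\begin{equation}\label{round}
\begin{gathered}
\EE[h_{ab}(L')]-h_{ab}(L)
=\sum_{a',b'}w(L,W)\,\bigl[q_{ab'}q_{a'b}-q_{ab}q_{a'b'}\bigr],\\
w(L,W):=\frac1{s(s-1)}\,\EE\Bigl[\frac1{2+\rho}\Bigr]>0.
\end{gathered}
\end{equation}
The bracket in the sum is $\Delta_{ab,a'b'}$.
\end{proof}

\begin{theorem}\label{exchange}
For every population there are constants $c(W)\in(0,\infty)$, one for each
quartet $W$, such that for every female $a$ and male $b$,
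\begin{equation}\label{identity}
\PP\bigl(ab\in\cL(T)\bigr)=\frac1n+\sum_{a'\ne a,\ b'\ne b}
c\bigl(\{a,b,a',b'\}\bigr)\,\Delta_{ab,a'b'}.
\end{equation}
\end{theorem}

\begin{proof}
For $|L|<n$, let $g(L)$ be the expected time that the chain spends at $L$. It
is finite, since the chain leaves $L$ after an exponential or geometric time
and never returns. Also $g(\emptyset)>0$, since the chain starts at
$\emptyset$. The difference $\EE[h_{ab}(\cL(t))]-h_{ab}(\emptyset)$ is the
integral, or under (Ber) the sum, of $\EE[\cG h_{ab}(\cL(v))]$ over $0\le v<t$.
Letting $t\to\infty$ gives
\[
\PP\bigl(ab\in\cL(T)\bigr)-\frac1n=\sum_{|L|<n}g(L)\,\cG h_{ab}(L).
\]
By Lemma \ref{drift}, this is \eqref{identity} with
$c(W):=\sum_{|L|<n}g(L)w(L,W)$, and the term $L=\emptyset$ is positive.
\end{proof}

\subsection{Characterization of panmixia, homogamy and heterogamy}

\begin{theorem}\label{characterization}
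Assume (Poi) or (Ber).
\begin{itemize}
\item[(a)] For every $k\ge2$, fine balance is necessary and sufficient for the
species to be panmictic.
\item[(b)] For $k=2$, the species is heterogamous, panmictic or homogamous
according as $\Delta_{11,22}$ is negative, zero or positive.
\end{itemize}
\end{theorem}

\begin{proof}
Under fine balance, \eqref{identity} gives $u^*_{ij}=x_iy_j/n$ for every
population. Now let $i\ne i'$ and $j\ne j'$, and take any population in which
the female types present are exactly $i,i'$ and the male types present are
exactly $j,j'$. Let $ab$ have type $ij$. The term of \eqref{identity} indexed
by $a',b'$ vanishes if $a'$ has type $i$ or $b'$ has type $j$. There is at
least one other term, and each of them is a positive multiple of
$\Delta_{ij,i'j'}$. Summing over the $x_iy_j$ choices of $ab$, we find
\[
\operatorname{sgn}\Bigl(u^*_{ij}-\frac{x_iy_j}{n}\Bigr)
=\operatorname{sgn}\Delta_{ij,i'j'}.
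\]
This proves the necessity in (a). It also proves (b), since fine balance for
$k=2$ is the single equation $\Delta_{11,22}=0$.
\end{proof}

\section{Some concluding remarks and an open problem}\label{remarks}

The proof is complete. We end with two further uses of the same computation.

\subsubsection*{More than two types}

G\"un and Yilmaz \cite[Section 5]{GY} ask for an extension of Theorem
\ref{characterization}(b) to $k\ge3$. Let $(f_{ij})$ be a real matrix, multiply
\eqref{identity} by the entry $f_{ab}$ for the type of $ab$, and sum over $a$
and $b$. Each quartet $W=\{a,b,a',b'\}$ occurs four times, and the antisymmetry
of the defects gives
\[
\sum_{i,j}f_{ij}\Bigl(u^*_{ij}-\frac{x_iy_j}{n}\Bigr)
=\sum_Wc(W)\,\Delta_{ab,a'b'}\,(f_{ab}+f_{a'b'}-f_{ab'}-f_{a'b}).
\]
Suppose that $\Delta_{ij,i'j'}\ge0$ whenever $i<i'$ and $j<j'$. The choice
$f_{ij}=\one_{\{i\le I,\,j\le J\}}$ makes every term on the right nonnegative.
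So each upper left block of the expected mating pattern has at least the mass
it would have under panmixia.

For arbitrary defects, take $f_{ij}=\pi_{ij}$ under (Poi), and
$f_{ij}=-\log(1-\pi_{ij}+\varepsilon)$ with $\varepsilon>0$ small under (Ber).
Then every term with a nonzero defect is positive. Thus a single panmictic
population containing all types of both sexes already forces fine balance.

\subsubsection*{Definite mating for mixed types}

We did not need \cite[Theorem 2.10]{GY}, but it also follows from
\eqref{round}. It assumes that $p_{ij}=1$ exactly when $i\ne j$. It states
that, for any fixed firing times, $\EE[Q_{ii}(T)]\le x_iy_i/n$, with strict
inequality if $x_iy_ix_{i'}y_{i'}\ne0$ for some $i'\ne i$.

The derivation of \eqref{round} is valid for arbitrary numbers $q_e\in[0,1]$.
By Lemma \ref{representation} it applies to each round, with $q_e=1-p_e$ if a
member of $e$ fires and $q_e=1$ otherwise. Sum \eqref{round} over the singles
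$a$ and $b$ of type $i$. By antisymmetry, the terms in which $a'$ or $b'$ has
type $i$ cancel. In the other terms $ab'$ and $a'b$ have mixed types, so the
bracket is $0$ if no member of $W$ fires and $-q_{ab}q_{a'b'}$ otherwise. Hence
the sum of $h_{ab}$ over all pairs of type $ii$ is a bounded supermartingale
along the rounds. It starts at $x_iy_i/n$ and ends at $Q_{ii}(T)$, which gives
the inequality.

For strictness, fix a quartet $W$ with $ab$ of type $ii$ and $a'b'$ of type
$i'i'$. With positive probability its members are all single when one of them
first fires. For this it suffices that each earlier round matches $W$ within
itself and produces a permanent pair, and there can be at most $n-2$ such
rounds. In the round of that first firing, the bracket is strictly negative.

\subsubsection*{The size of the departure from panmixia}

The constants $c(W)$ involve occupation times of the chain, and we have used
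only their positivity. Thus \eqref{identity} does not solve the problem, raised
in \cite[Section 5]{GY}, of finding $u^*_{ij}$ in closed form when fine balance
fails.

\end{document}
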